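# Nested or disjoint: a short proof of Lifshits' theorem on fully compressed pattern matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a text and a pattern be given by straight-line programs with $n$ and $m$ rules. Lifshits proved that in $O(n^2m)$ time one can find the first occurrence of the pattern, count all occurrences, and test any given position. We give a short, self-contained proof. The main step is to intersect the occurrences of the two halves of a pattern. We show that in a short window, once one position is set aside, these two sets are nested or disjoint. Their intersection is therefore either empty or the smaller set. As a result, the algorithm needs only the size, minimum and maximum of each set it handles.

## 1. Introduction

A *straight-line program* (SLP) is a list of rules $Y\to c$ and $Y\to LR$, one for each nonterminal $Y$, where $c$ is a letter and $L,R$ are earlier nonterminals. We identify a nonterminal with the string it derives. The SLP generates the string of its last nonterminal. Its *height* is the number of levels of the derivation tree, which is at most the number of rules.

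As in [6], an arithmetic operation on text positions, including division with remainder, has unit cost. Letters are only compared for equality.

**Theorem.** *Let $P$ and $T$ be given by SLPs with $m$ and $n$ rules, and let $h\le n$ be the height of the SLP for $T$. In deterministic time $O(nmh)\subseteq O(n^2m)$ one can build a structure of $O(n)$ integers with the following property. Given any interval $I$, it returns in time $O(h)$ the number of occurrences of $P$ in $T$ that start in $I$, and the first and last of them.*

Taking $I$ to be the whole text decides whether $P$ occurs, finds the first occurrence, and counts all occurrences. Taking $I=\{i\}$ tests position $i$. So this contains the main theorem of Lifshits [6], including his remark that the running time depends on the height.

### Previous results

Plandowski [9] showed that equality of SLP-compressed strings can be tested in polynomial time. Polynomial algorithms for pattern matching were given by Karpinski, Rytter and Shinohara [4] and by Gąsieniec, Karpinski, Plandowski and Rytter [1]. Miyazaki, Shinohara and Takeda [8] obtained time $O(n^2m^2)$ by filling a table of arithmetic progressions, with one entry for each pair of a pattern nonterminal and a text nonterminal. Lifshits [6, 7] filled this table in time $O(n^2m)$.

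The fastest algorithm I know is Jeż's recompression algorithm [3], with time $O((n+m)\log|P|)$. Its proof is considerably longer. It repeatedly rewrites both grammars so that pairs and blocks of letters can be compressed, bounds the growth of the grammars, and protects the ends of the pattern by a case analysis. Lifshits' proof is the simplest earlier proof of the $O(n^2m)$ bound that I know.

### What is new

The contribution is a simpler proof and algorithm, not a better running time. We keep the table of [6, 8] and replace the method of computing an entry, which is where the difficulty lies.

For a pattern rule $X\to UV$, one must intersect the occurrences of $U$ with the shifted occurrences of $V$ in a window of length about $|X|$. The obstacle in [6] is that the occurrences of the shorter half need not form a bounded number of progressions there. Lemma 1(b) below shows that we need not describe them at all: their number, minimum and maximum in a suitable interval suffice. This has the following effect on the proof.

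| Ingredient of [6] | Replacement |
|---|---|
| A local search, valid on short intervals, that builds a sorted list of $O(n)$ progressions | A three-line recursion, valid on all intervals, that returns three numbers |
| Procedures for merging progressions | Sum, minimum and maximum |
| Splitting a progression into "continental" and "seaside" parts | Setting aside its last element |
| Intersecting progressions by the extended Euclidean algorithm | One divisibility test and one comparison of sizes |
| Separate procedures for deciding, counting and testing | The same three-line recursion |
| The "Basic Lemma", quoted without proof | Lemma 1(a), proved directly |

Sections 2 and 3 contain the whole proof. They use no outside result, not even the Fine–Wilf periodicity lemma.

Lemma 1(a) is classical; see [4, 8]. Lemma 1(b) is a form of the familiar synchronization property of periodic strings, and one of its two inclusions is close to Lifshits' "continental" argument. The new step is to use both inclusions, so that intersection reduces to counting (Lemma 2). Periodicity is also used in [5] to avoid a general intersection of progressions, for a different problem. The recursion in Section 3 is the standard segment-tree query, and related descents through a grammar appear in [2, 6].

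## 2. Occurrences of a concatenation

Positions start at $0$, and intervals are sets of consecutive integers. We write $S[i,j)$ for the factor $S[i]\cdots S[j-1]$, and $\mathrm{Occ}(W,S)$ for the set of starting positions of a nonempty string $W$ in $S$. A string has *period* $d$ if any two of its letters at distance $d$ are equal. An interval is *$W$-short* if it has at most $|W|+1$ elements. Sets with at most one element count as arithmetic progressions.

In this section $S$, $U$ and $V$ are arbitrary nonempty strings, and $u=|U|$. For an interval $I$, put

$$A=\mathrm{Occ}(U,S)\cap I,\qquad B=\{\,i : i+u\in \mathrm{Occ}(V,S)\,\}.$$

Then $\mathrm{Occ}(UV,S)\cap I=A\cap B$.

**Lemma 1.** *Suppose that $I$ is $U$-short and $|A|\ge2$. Let $a=\min A$ and $z=\max A$, and let $d$ be the least distance between two elements of $A$. Then:*

*(a) $A=\{a,a+d,a+2d,\dots,z\}$.*

*(b) For $J=[a,z-d]$, the sets $A'=A\cap J$ and $B'=B\cap J$ are disjoint, or one contains the other.*

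*Proof.* Note that $d\le z-a\le u$. We first show that $F=S[a,z+u)$ has period $d$.

Choose $x$ with $x,x+d\in A$. Comparing these two copies of $U$ gives $S[t]=S[t+d]$ for $x\le t<x+u$. In particular, $U$ has period $d$. Every other pair of positions $t,t+d$ in $[a,z+u)$ lies within one copy of $U$:

- If $t<x$, it lies in the copy at $a$, since $t+d<x+d\le z\le a+u$.
- If $t\ge x+u$, it lies in the copy at $z$, since $t\ge a+u\ge z$.

Hence $F$ has period $d$.

(a) By periodicity, $U$ occurs at each of $a,a+d,a+2d,\dots$ that is at most $z$. Every other point of $[a,z]$ is at distance less than $d$ from one of these, so it is not in $A$.

(b) Let $W$ consist of the $d$ letters that follow the copy of $U$ at $a$. For $i\in J$, compare $G=S[i,i+u+d)$ with $UW$. Both are factors of $F$, so both have period $d$. They have the same length, so they are equal as soon as their first $d$ letters agree, or their last $d$ letters agree. As $d\le u$, it follows that $G$ begins with $U$ if and only if it ends with $W$. Therefore

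$$A'=\{i\in J: W\text{ occurs at }i+u\},\qquad B'=\{i\in J: V\text{ occurs at }i+u\}.$$

If these sets meet, then $V$ and $W$ occur at the same position, so one is a prefix of the other. If $V$ is a prefix of $W$, then $A'\subseteq B'$. If $W$ is a prefix of $V$, then $B'\subseteq A'$. ∎

*Example.* Let $S=(\mathtt{aab})^4\mathtt{c}$, $U=(\mathtt{aab})^2$ and $I=[0,6]$. Then $A=\{0,3,6\}$ and $A'=\{0,3\}$. For $V=\mathtt{a}$, $\mathtt{aabc}$ and $\mathtt{b}$, the set $B'$ is $\{0,1,3\}$, $\{3\}$ and $\{2\}$, respectively.

The *summary* of a finite set $K$ of integers is

$$\langle K\rangle=(|K|,\ \min K,\ \max K),\qquad \langle\varnothing\rangle=(0,+\infty,-\infty).$$

The following operations on summaries take constant time.

- We can shift or reflect a set.
- We can form a disjoint union, written $\oplus$. Add the sizes, and take the smaller minimum and the larger maximum.
- If $K$ is an arithmetic progression, we can intersect it with an interval. For $|K|\le1$ this is trivial. Otherwise the step is $(\max K-\min K)/(|K|-1)$. We clip the interval to $[\min K,\max K]$ and round its ends inward to the progression.

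A *$W$-query* in $S$ takes an interval $I$ and returns $\langle \mathrm{Occ}(W,S)\cap I\rangle$.

**Lemma 2.** *A $UV$-query on a $UV$-short interval $I$ can be answered with at most six $U$- and $V$-queries and $O(1)$ further operations.*

*Proof.* Suppose first that $I$ is $U$-short. We compute $\langle A\cap B\rangle$ with at most three queries.

1. Get $\langle A\rangle$ by a $U$-query. If $A$ is empty, we are done.
2. Test whether $z=\max A$ lies in $B$, by a $V$-query on $\{z+u\}$. If $|A|=1$, we are done.
3. By Lemma 1(a), we now know $d$, the interval $J$, and the summary $(|A|-1,\,a,\,z-d)$ of $A'=A\setminus\{z\}$. Get $\langle B'\rangle$ by a $V$-query on $J+u$.

The sets $A'$ and $B'$ meet if and only if $B'\ne\varnothing$ and $\min B'\in A'$. Indeed, if they meet, then by Lemma 1(b) either $B'\subseteq A'$, or $A'\subseteq B'\subseteq J$ and so $\min B'=a$. Moreover, two nested sets intersect in the smaller one. Hence

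$$
A'\cap B'=\begin{cases}
\varnothing & \text{if } B'=\varnothing \text{ or } d\nmid(\min B'-a),\\
\text{the one of } A',B' \text{ of least size} & \text{otherwise.}
\end{cases}
$$

This gives $\langle A'\cap B'\rangle$. Adding $z$ if it passed the test in step 2 gives $\langle A\cap B\rangle$.

If $I$ is $V$-short, apply the same procedure to the reversed strings, in which the reverse of $V$ comes first. For any string $W$, reversal only reflects its occurrences by $i\mapsto |S|-|W|-i$. So each query about the reversed strings is one query about the original strings, on an interval of the same size.

Finally, a $UV$-short interval is the disjoint union of a $U$-short interval and a $V$-short interval. Treat both and combine the answers by $\oplus$. ∎

## 3. Proof of the theorem

Delete unused nonterminals and compute the lengths of the others, in time $O(n+m)$. If a pattern nonterminal turns out to be longer than $T$, stop, since $P$ does not occur. Otherwise all positions and counts below have absolute value $O(|T|)$.

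**The table.** Let $X$ be a pattern nonterminal and $Y\to LR$ a text rule. An occurrence of $X$ in $Y$ lies inside $L$, crosses the boundary, or lies inside $R$. So we have the disjoint union

$$\mathrm{Occ}(X,Y)=\mathrm{Occ}(X,L)\ \sqcup\ C(X,Y)\ \sqcup\ \bigl(|L|+\mathrm{Occ}(X,R)\bigr),\tag{1}$$

where

$$C(X,Y)=\mathrm{Occ}(X,Y)\cap\bigl[\,|L|-|X|+1,\ |L|-1\,\bigr].\tag{2}$$

The interval in (2) is $X$-short, so $C(X,Y)$ is an arithmetic progression by Lemma 1(a).

The *entry* $(X,Y)$ of the table consists of $\langle\mathrm{Occ}(X,Y)\rangle$ and, if $Y$ is not a single letter, $\langle C(X,Y)\rangle$.

**Queries.** Suppose the entries $(X,Y)$ are known for one $X$ and all $Y$. The following recursion answers an $X$-query in any $Y$, on any interval $I$.

> $Q(X,Y,I)$:
>
> 1. If $I$ contains no position of $Y$, return $\langle\varnothing\rangle$.
> 2. If $I$ contains every position of $Y$, return $\langle\mathrm{Occ}(X,Y)\rangle$.
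> 3. Otherwise $Y\to LR$. Return $Q(X,L,I)\ \oplus\ \langle C(X,Y)\cap I\rangle\ \oplus\ \bigl(|L|+Q(X,R,I-|L|)\bigr)$.

This is correct by (1). Since $C(X,Y)$ is a progression, each call takes constant time apart from its two recursive calls.

The calls correspond to nodes of the derivation tree of $Y$, and each node spans an interval of positions of $Y$. A call reaches line 3 only if its span meets the original interval $I$ without being contained in it. Such a span contains $\min I$ or $\max I$. The spans on one level of the tree are disjoint, so at most two calls per level reach line 3. A query therefore takes time $O(h)$.

**Filling the table.** Go through the pattern nonterminals $X$ in order. For each of them, go through the text nonterminals $Y$ in order.

- If $Y$ is a letter, then $\mathrm{Occ}(X,Y)$ is $\{0\}$ when $X$ is the same letter, and is empty otherwise.
- If $Y\to LR$, first compute $\langle C(X,Y)\rangle$. When $X$ is a letter, this set is empty. When $X\to UV$, apply Lemma 2 with $S=Y$ to the interval in (2). All entries for $U$ and $V$ are already known, so $Q$ answers the six queries in time $O(h)$. Then (1) gives $\langle\mathrm{Occ}(X,Y)\rangle$ in constant time.

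There are at most $nm$ entries, so the total time is $O(nmh)$.

At the end, keep the text SLP, its lengths, and the entries with $X=P$. These are $O(n)$ integers, and $Q(P,T,I)$ returns the required count, first occurrence and last occurrence in time $O(h)$. ∎

**Remark.** The "AP-table" of [6] also records occurrences that merely touch the boundary between $L$ and $R$. Its entry for $X$ and $Y\to LR$ is the set of occurrences in the $X$-short interval $[\,|L|-|X|,\ |L|\,]$. This is a progression, so one call to $Q$ determines it. Hence we also obtain that whole table in time $O(nmh)$.

## References

1. L. Gąsieniec, M. Karpinski, W. Plandowski, W. Rytter. Efficient algorithms for Lempel–Ziv encoding. *Proc. SWAT*, 1996.
2. P. Gawrychowski, G. Gourdel, T. Starikovskaya, T. A. Steiner. Compressed indexing for consecutive occurrences. *Proc. CPM*, 2023. arXiv:2304.00887.
3. A. Jeż. Faster fully compressed pattern matching by recompression. *ACM Transactions on Algorithms* 11(3), Article 20, 2015. arXiv:1111.3244.
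4. M. Karpinski, W. Rytter, A. Shinohara. Pattern-matching for strings with short descriptions. *Proc. CPM*, 1995.
5. T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Efficient data structures for the factor periodicity problem. *Proc. SPIRE*, 2012.
6. Y. Lifshits. Solving classical string problems on compressed texts. arXiv:cs/0604058, 2006.
7. Y. Lifshits. Processing compressed texts: a tractability border. *Proc. CPM*, 2007.
8. M. Miyazaki, A. Shinohara, M. Takeda. An improved pattern matching algorithm for strings in terms of straight-line programs. *Proc. CPM*, 1997, pp. 1–11.
9. W. Plandowski. Testing equivalence of morphisms on context-free languages. *Proc. ESA*, 1994.
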